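\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\cHom}{\mathcal{H}\mathrm{om}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\KP}{\mathsf{K}(\mathcal{P}(R))}
\newcommand{\GF}{\mathcal{GF}}
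\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gw}{Gwgldim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PInj}{PInj}

\begin{document}

\title{Gorenstein flat model structures and dualizable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy category of the Gorenstein flat model structure provides every ring with a stable module category. For Iwanaga--Gorenstein rings and their coherent analogues this category is compactly generated. We determine which categories occur for Gorenstein rings when no finiteness condition is imposed. Over any commutative base ring of finite global dimension, the stable module categories of algebras of finite Gorenstein global dimension, or of finite Gorenstein weak global dimension, are exactly the dualizable categories of Lurie and Efimov. In particular, compact generation can fail: we give a commutative local ring of finite Gorenstein global dimension whose stable module category is nonzero and has no nonzero compact object. We also show that the homotopy category of projective modules is dualizable whenever products of flat modules have bounded flat dimension. Finally, over a ring of finite Gorenstein weak global dimension, we identify the Gorenstein AC-flat stable category with the part of the stable module category generated by the compact objects.
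\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek showed in \cite{SS} that, over any ring $R$, the Gorenstein flat modules are the cofibrant objects of an abelian model structure on $\Mod(R)$. Estrada, Iacob and P\'erez \cite{EIP} obtained relative versions of this model, among them the Gorenstein AC-flat model structure. We denote the homotopy categories of these two models by $\St(R)$ and $\St_{\AC}(R)$. They belong to the programme, set out in \cite{Hovey,BGH}, of extending the stable module category of a finite group or of a Gorenstein ring to general rings.

The classical theory depends on compact generation, and it is natural to ask whether being Gorenstein is enough to guarantee it. Without finiteness conditions, ``Gorenstein'' means that $R$ has finite Gorenstein global dimension or, more generally, finite Gorenstein weak global dimension. In both cases $\St(R)$ is the stable category of Gorenstein projective modules. It is compactly generated for Iwanaga--Gorenstein rings \cite{Hovey}, for Ding--Chen rings (see \cite{Gillespie}), for one-sided coherent rings of finite Gorenstein global dimension \cite{LW}, and for large families of group algebras \cite{Kendall,ET}. Gillespie \cite{Gillespie} proved compact generation without coherence for the category $\St_{\AC}(R)$ over an AC-Gorenstein ring. The question of when the stable category of Gorenstein projective modules itself is compactly generated is raised, for instance, by Liang and Wang \cite{LW}.

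Our goal is to describe all the categories that arise. The answer involves the dualizable categories of Lurie \cite{SAG}, to which Efimov \cite{Efimov} extended algebraic $K$-theory. These include the compactly generated categories, and also categories of sheaves on locally compact Hausdorff spaces, of almost modules and of nuclear modules. Let $k$ be a commutative ring of finite global dimension $d$, such as a field or $\mathbb{Z}$. Our main result, Theorem~\ref{theo:main}, states that \emph{a $k$-linear category is dualizable if, and only if, it is equivalent to $\St(R)$ for a $k$-algebra $R$ of finite Gorenstein weak global dimension}. Moreover, $R$ can be chosen with Gorenstein global dimension at most $d+3$ on both sides.

Dualizability is proved in Section~\ref{sec:projectives}. J{\o}rgensen \cite{Jorgensen} and Neeman \cite{Neeman} showed that the homotopy category of projective modules over a coherent ring is compactly generated, and Neeman showed that this fails for general rings. We prove that this category is dualizable as soon as products of flat modules have bounded flat dimension (Theorem~\ref{theo:projectives}). The argument applies a theorem of \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Stovicek} to the definable closure of $R$.

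Sections~\ref{sec:ideals} and~\ref{sec:realisation} contain the converse. In the first of them we construct Gorenstein rings from flat idempotent ideals. The use of such ideals comes from almost ring theory \cite{GR} and from Keller's counterexample to the generalised smashing conjecture \cite{Keller}. In the second we start from the known description of dualizable categories as kernels of homological epimorphisms. The key step is that every homological epimorphism of dg algebras can be replaced by the quotient by an ideal which is flat and strictly idempotent (Proposition~\ref{prop:strict}).

In Section~\ref{sec:comparison} we compare the two model structures. If $R$ has finite Gorenstein weak global dimension, then $\St_{\AC}(R)$ is the localising subcategory of $\St(R)$ generated by its compact objects. Hence $\St(R)$ is compactly generated exactly when all Gorenstein flat modules are Gorenstein AC-flat. Example~\ref{ex:valuation} is a commutative local ring of finite Gorenstein global dimension with $\St_{\AC}(R)=0$ and $\St(R)\neq 0$.

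\subsection*{Notation}

Throughout, $R$ is an associative ring with identity, and modules are left modules unless otherwise stated. The classes of projective, flat and injective modules are denoted by $\mathcal{P}(R)$, $\mathcal{F}(R)$ and $\mathcal{I}(R)$. We write $\pd$ and $\fd$ for projective and flat dimension, $\Omega M$ for a syzygy of $M$, and $M^+=\Hom_{\mathbb{Z}}(M,\mathbb{Q}/\mathbb{Z})$. The group of homomorphisms modulo those factoring through a projective module is $\sHom_R(M,N)$.

Differentials have degree $-1$, and $Z_m(X)$ is the module of $m$-cycles of a complex $X$. The homotopy category of complexes with terms in a class $\mathcal{X}$ is $\K(\mathcal{X})$, and $\K_{\rm ac}(\mathcal{X})$ is its subcategory of exact complexes. Dg algebras are $\mathbb{Z}$-graded, and $\D(A)$ is the derived category of a dg algebra $A$. From Section~\ref{sec:ideals} on, $k$ is a commutative ring of finite global dimension $d$.

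\section{\textbf{Preliminaries}}

We collect here the results from the literature that we need, along with two consequences of them.

\subsection*{Gorenstein flat model structures}

A module is \emph{of type $\mathrm{FP}_\infty$} if it has a resolution by finitely generated projective modules. A right module $E$ is \emph{absolutely clean} if $\Ext^1(F,E)=0$, and a left module $L$ is \emph{level} if $\Tor_1(F,L)=0$, for all right modules $F$ of type $\mathrm{FP}_\infty$.

Let $\mathcal{B}$ be either the class of injective or the class of absolutely clean right $R$-modules. The class $\GF_{\mathcal{B}}(R)$ consists of the cycles of exact and $(\mathcal{B}\otimes_R-)$-acyclic complexes of flat modules. Using complexes of projective modules instead, one obtains the class $\PGF_{\mathcal{B}}(R)$. Put $\W_{\mathcal{B}}(R):=\PGF_{\mathcal{B}}(R)^\perp$, the right orthogonal with respect to $\Ext^1_R$. We omit the subscript when $\mathcal{B}=\mathcal{I}(R\op)$, and use the subscript $\AC$ in the other case.

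\begin{theorem}[{\cite[Section 4]{SS}, \cite[Theorems 2.13, 2.14 and 3.2]{EIP}}]\label{theo:models}
The following assertions hold over any ring $R$.
\begin{enumerate}
\item $(\PGF_{\mathcal{B}}(R),\W_{\mathcal{B}}(R))$ is a hereditary complete cotorsion pair, cogenerated by a set. The class $\W_{\mathcal{B}}(R)$ is thick, and $\GF_{\mathcal{B}}(R)\cap\W_{\mathcal{B}}(R)=\mathcal{F}(R)$.
\item A module is in $\GF_{\mathcal{B}}(R)$ if, and only if, it embeds in a flat module with cokernel in $\PGF_{\mathcal{B}}(R)$.
\item There is an abelian model structure on $\Mod(R)$ with cofibrant objects $\GF_{\mathcal{B}}(R)$ and trivial objects $\W_{\mathcal{B}}(R)$.
\end{enumerate}
\end{theorem}

In an abelian model structure, a monomorphism is a weak equivalence precisely when its cokernel is trivial, and dually for epimorphisms \cite[Lemma 5.8]{Hovey}. Let $R^{(N)}\to N$ be the canonical map from the free module on the set $N$. It follows that
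\begin{equation}\label{eqn:weq}
f\colon M\to N \text{ is a weak equivalence}\iff \Ker(M\oplus R^{(N)}\to N)\in\W_{\mathcal{B}}(R).
\end{equation}
By (1) and Hovey's correspondence, there is also a combinatorial model structure with these weak equivalences, in which the cofibrant objects are $\PGF_{\mathcal{B}}(R)$ and all objects are fibrant. So the common homotopy category is the stable category of the Frobenius category $\PGF_{\mathcal{B}}(R)$. The morphisms from $M\in\PGF_{\mathcal{B}}(R)$ to an arbitrary module $N$ are given by $\sHom_R(M,N)$, and $\Ext^1_R(M,N)\cong\sHom_R(\Omega M,N)$.

Let $\St_{\mathcal{B}}(R)\subseteq\KP$ be the subcategory of exact and $(\mathcal{B}\otimes_R-)$-acyclic complexes. These complexes are totally acyclic by (1). Therefore $Z_0$ is an equivalence from $\St_{\mathcal{B}}(R)$ to the homotopy category above, and we identify the two.

\subsection*{Gorenstein global dimensions}

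The \emph{Gorenstein weak global dimension} $\Gw R$ is the supremum of the Gorenstein flat dimensions of all modules. The \emph{left Gorenstein global dimension} is the supremum of their Gorenstein projective dimensions, and it bounds $\Gw R$. One has $\Gw R=\Gw R\op$, and this number is the supremum of the flat dimensions of all injective left and right $R$-modules. See \cite{Emmanouil,CET}, or the summary in \cite[Sections 1 and 2]{WE}. The next lemma is well known.

\begin{lemma}\label{lem:trivial}
Suppose that $\Gw R=n<\infty$. The following assertions hold for $R$ and for $R\op$.
\begin{enumerate}
\item $\St(R)=\K_{\rm ac}(\mathcal{P}(R))$. Thus $\PGF(R)$ is the class of Gorenstein projective modules.
\item $M\in\W(R)$ if, and only if, $\fd M<\infty$, and then $\fd M\le n$.
\item $\W(R)$ is closed under direct limits and products.
\end{enumerate}
\end{lemma}

\begin{proof}
An exact complex of flat modules stays exact when tensored with a module of finite flat dimension, which gives (1). Modules of finite flat dimension lie in $\W(R)$, since this class is thick and contains $\mathcal{F}(R)$. Conversely, if $M\in\W(R)$ then $\Omega^nM\in\GF(R)\cap\W(R)=\mathcal{F}(R)$. This proves (2) and the closure under direct limits.

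If $M$ has finite flat dimension, then $M^+$ has finite injective dimension, and hence finite flat dimension. So for $M_i\in\W(R)$ we get $\fd\bigoplus M_i^+\le n$, and then $\prod M_i^{++}\simeq(\bigoplus M_i^+)^+$ has finite flat dimension. The same holds for its pure submodule $\prod M_i$.
\end{proof}

\subsection*{Definable classes}

A class $\mathcal{D}\subseteq\Mod(R)$ is \emph{definable} if it is closed under products, direct limits and pure submodules. We write $\PInj(\mathcal{D})$ for its class of pure-injective modules, and $\langle R\rangle$ for the smallest definable class containing $R$.

Every definable class is equivalent to the category of fp-injective objects of a locally coherent Grothendieck category. Under this equivalence, pure exact sequences correspond to exact sequences, and pure-injective modules to injective objects \cite{Krause}. We can therefore state \cite[Theorem 6.12 and Corollary 6.13]{Stovicek} as follows.

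\begin{theorem}[\v{S}\v{t}ov\'{\i}\v{c}ek]\label{theo:Stovicek}
Let $\mathcal{D}$ be a definable class. Then $\K(\PInj(\mathcal{D}))$ is compactly generated. Its inclusion in $\K(\mathcal{D})$ has a left adjoint $\lambda$, and the cone of each unit map $X\to\lambda X$ is pure exact.
\end{theorem}

\subsection*{Dualizable categories}

Dualizability is a property of enhanced triangulated categories. We regard homotopy categories of complexes and derived categories as stable $\infty$-categories, by means of their usual dg enhancements. Whether an exact functor is fully faithful, is an equivalence, has an adjoint or preserves colimits can be checked on the triangulated categories; the last condition means that it preserves coproducts. The same is true of compactness and compact generation \cite[Section 1.4.4]{HA}.

A \emph{$k$-linear category} is a presentable stable $\infty$-category which is a module over $\D(k)$. A localising subcategory is \emph{smashing} if its inclusion has a right adjoint that preserves coproducts.

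\begin{theorem}[{\cite[Proposition D.7.3.1]{SAG}, \cite{Efimov}}]\label{theo:dualizable}
The following are equivalent for a cocomplete stable $\infty$-category $\mathcal{C}$.
\begin{itemize}
\item[(a)] $\mathcal{C}$ is presentable, and is a dualizable object for the tensor product of presentable stable $\infty$-categories.
\item[(b)] $\mathcal{C}$ is a retract of a compactly generated category, via functors preserving colimits.
\item[(c)] $\mathcal{C}$ is equivalent to a smashing subcategory of a compactly generated category.
\end{itemize}
In this case $\mathcal{C}$ is called \emph{dualizable}. The colimit functor $\Ind(\mathcal{C})\to\mathcal{C}$ then has a fully faithful left adjoint with values in $\Ind(\mathcal{C}^{\omega_1})$, where $\mathcal{C}^{\omega_1}$ is the essentially small subcategory of $\omega_1$-compact objects.
\end{theorem}

A morphism of dg algebras $A\to B$ is a \emph{homological epimorphism} if $B\Lotimes_AB\to B$ is a quasi-isomorphism. In this situation we put
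\[
\D(A,B):=\{N\in\D(A) : B\Lotimes_AN=0\}.
\]
The following presentation of dualizable categories is also known. We include the argument in order to keep track of the $k$-linear structure.

\begin{lemma}\label{lem:presentation}
Every dualizable $k$-linear category $\mathcal{C}$ is equivalent to $\D(A,B)$ for a homological epimorphism of dg $k$-algebras $A\to B$.
\end{lemma}

\begin{proof}
Let $G$ be the coproduct of a set of representatives of $\mathcal{C}^{\omega_1}$. The thick subcategory $\mathcal{G}$ generated by $G$ contains $\mathcal{C}^{\omega_1}$. We have $\Ind(\mathcal{G})\simeq\D(A)$, where $A$ is a cofibrant dg $k$-algebra representing the opposite of the endomorphism algebra of $G$. The colimit functor becomes the $k$-linear functor $G\Lotimes_A-\colon\D(A)\to\mathcal{C}$. By Theorem~\ref{theo:dualizable} it has a fully faithful left adjoint. The image $\mathcal{L}$ of this adjoint is a smashing subcategory, and $G\Lotimes_A-$ restricts to an equivalence $\mathcal{L}\to\mathcal{C}$. By Nicol\'as and Saor\'{\i}n \cite[Theorem 4]{NS}, every smashing subcategory of $\D(A)$ is of the form $\D(A,B)$.
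\end{proof}

\section{\textbf{Complexes of projective modules over weakly coherent rings}}\label{sec:projectives}

In this section we prove that $\St(R)$ is dualizable when $\Gw R<\infty$. We deduce it from a statement about $\KP$ that holds for a larger class of rings, studied by Cort\'es-Izurdiaga \cite{Cortes}.

\begin{definition}
A ring $R$ is \emph{right weakly coherent} if there is an integer $n$ such that every product of flat left $R$-modules has flat dimension at most $n$.
\end{definition}

By Chase's theorem, the case $n=0$ is that of right coherent rings. Rings of finite Gorenstein weak global dimension are weakly coherent on both sides by Lemma~\ref{lem:trivial}.

\begin{lemma}\label{lem:closure}
If products of flat modules have flat dimension at most $n$, then so do all modules in $\langle R\rangle$.
\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be the class of pure submodules of reduced powers of $R$. A reduced product of reduced powers of $R$ is again a reduced power, and reduced products preserve pure monomorphisms. So $\mathcal{D}$ is closed under reduced products, in particular under products, and under pure submodules. A direct limit embeds purely in a reduced product of its terms \cite[Section 3.3]{Prest}. Hence $\mathcal{D}$ is definable and contains $\langle R\rangle$. Now a reduced power of $R$ is a direct limit of products of copies of $R$, and the condition $\fd\le n$ passes to direct limits and to pure submodules.
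\end{proof}

We use two results of Neeman \cite{Neeman}, valid over any ring. First, $\KP$ is well generated, so its inclusion in $\K(\Mod(R))$ has a right adjoint $\rho$. Note that $\rho X=0$ exactly when $\cHom(Q,X)$ is exact for all $Q\in\KP$. Second, a complex $Y$ of flat modules satisfies $\rho Y=0$ if, and only if, it is exact with flat cycles \cite[Theorem 8.6]{Neeman}.

\begin{lemma}\label{lem:kernel}
Let $X$ be a complex whose terms have flat dimension at most $n$. Then $\rho X=0$ if, and only if, $X$ is exact and its cycles have flat dimension at most $n$.
\end{lemma}

\begin{proof}
Choose an exact sequence of complexes
\[
0\to Y\to P^{n-1}\to\cdots\to P^0\to X\to 0
\]
where each $P^i$ is a contractible complex of projective modules. The terms of $Y$ are flat. For $Q\in\KP$, the functor $\cHom(Q,-)$ preserves exact sequences, and each $\cHom(Q,P^i)$ is exact. Thus $\rho X=0$ if, and only if, $\rho Y=0$. Also, $X$ is exact if, and only if, $Y$ is. In that case $Z_m$ preserves the exactness of the displayed sequence, so $Z_m(Y)$ is an $n$-th syzygy of $Z_m(X)$. The lemma follows from Neeman's criterion applied to $Y$.
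\end{proof}

\begin{theorem}\label{theo:projectives}
Let $R$ be a right weakly coherent ring. Then $\KP$ is equivalent to a smashing subcategory of the compactly generated category $\K(\PInj(\langle R\rangle))$. Consequently, $\KP$ and $\K_{\rm ac}(\mathcal{P}(R))$ are dualizable.
\end{theorem}

\begin{proof}
Put $\mathcal{D}=\langle R\rangle$ and $\mathcal{T}=\K(\PInj(\mathcal{D}))$, and let $\lambda\colon\K(\mathcal{D})\to\mathcal{T}$ be as in Theorem~\ref{theo:Stovicek}. The class $\mathcal{D}$ contains $\mathcal{P}(R)$ and is closed under direct sums. By Lemma~\ref{lem:closure}, its modules have flat dimension at most some $n$. We proceed in four steps.

(i) \emph{The map $\rho X\to\rho\lambda X$ is invertible for $X\in\K(\mathcal{D})$.} The cone of $X\to\lambda X$ is pure exact with terms in $\mathcal{D}$, so its cycles are in $\mathcal{D}$. It is killed by $\rho$, by Lemma~\ref{lem:kernel}.

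(ii) \emph{The functor $\rho\colon\K(\mathcal{D})\to\KP$ preserves direct sums.} Let $X_i\in\K(\mathcal{D})$, and let $C_i$ be the cone of $\rho X_i\to X_i$. Then $C_i\in\K(\mathcal{D})$ and $\rho C_i=0$. The condition in Lemma~\ref{lem:kernel} passes to direct sums, so $\rho(\bigoplus C_i)=0$. This means that $\bigoplus\rho X_i\to\rho(\bigoplus X_i)$ is invertible.

(iii) For $P\in\KP$ and $E\in\mathcal{T}$ we have
\[
\Hom(\lambda P,E)\cong\Hom(P,E)\cong\Hom(P,\rho E).
\]
Thus $\lambda\colon\KP\to\mathcal{T}$ is left adjoint to $\rho|_{\mathcal{T}}$, and it is fully faithful by (i). The coproduct of a family $(E_i)$ in $\mathcal{T}$ is $\lambda(\bigoplus E_i)$, and $\rho$ sends it to $\bigoplus\rho E_i$ by (i) and (ii). This proves the first assertion, and $\KP$ is dualizable by Theorem~\ref{theo:dualizable}.

(iv) The inclusion of $\K_{\rm ac}(\mathcal{P}(R))$ in $\KP$ preserves coproducts. It has a left adjoint, which sends $X$ to the cone of a dg-projective resolution of $X$. These two functors make $\K_{\rm ac}(\mathcal{P}(R))$ a retract of $\KP$, so it is dualizable as well.
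\end{proof}

Together with Lemma~\ref{lem:trivial}, this gives one half of our main result.

\begin{corollary}\label{coro:dualizable}
If $\Gw R<\infty$, then $\St(R)$ is dualizable.
\end{corollary}

\section{\textbf{Gorenstein rings from idempotent ideals}}\label{sec:ideals}

In this section $\Lambda$ is a $k$-algebra \emph{with enough idempotents}. This means that $\Lambda=\bigoplus\Lambda e_j=\bigoplus e_j\Lambda$ for a family of orthogonal idempotents $e_j$. All $\Lambda$-modules $N$ satisfy $\Lambda N=N$. The projective modules are the summands of direct sums of modules $\Lambda e_j$, and the flat modules are their direct limits.

\begin{definition}
An ideal $J\subseteq\Lambda$ is \emph{telescopic} if, as a left $\Lambda$-module, it is the direct limit of a sequence $P_0\to P_1\to\cdots$ of projective modules in which the image of each $P_i$ lies in $JP_{i+1}$, and if the same holds on the right.
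\end{definition}

A telescopic ideal is flat on both sides and satisfies $J=J^2$. We fix such an ideal and adjoin a unit to it:
\[
R:=k\oplus J.
\]
Every $\Lambda$-module is an $R$-module in the evident way.

\begin{lemma}\label{lem:flat}
As a left or right $R$-module, $J$ is flat and has projective dimension at most $1$.
\end{lemma}

\begin{proof}
Let $g\colon\Lambda e_j\to N$ be a $\Lambda$-linear map with image in $JN$, and write $g(e_j)=\sum_{s=1}^m x_sn_s$ with $x_s\in J$. Then $g$ is the composite of the $R$-linear maps
\[
\Lambda e_j\to R^m,\quad a\mapsto(ax_s)_s,\qquad\text{and}\qquad R^m\to N,\quad (r_s)_s\mapsto\sum r_sn_s.
\]
Passing to direct sums and summands, each $P_i\to P_{i+1}$ factors through a free $R$-module. Hence $J$ is the direct limit of a sequence of free $R$-modules, and both claims follow. The argument on the right is the same.
\end{proof}

We thus have an exact functor
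\[
\Phi:=J\otimes_R-\colon\Mod(R)\longrightarrow\Mod(\Lambda),
\]
and multiplication maps $\mu_M\colon\Phi M\to M$. The kernel and the cokernel of $\mu_M$ are annihilated by $J$. For the kernel, this follows from $x\cdot\sum x_s\otimes m_s=x\otimes\sum x_sm_s$. Since $J=J^2$, the functor $\Phi$ vanishes on modules annihilated by $J$. Therefore
\begin{equation}\label{eqn:firm}
\Phi(\mu_M)=\mu_{\Phi M}\colon\Phi\Phi M\longrightarrow\Phi M\quad\text{is an isomorphism.}
\end{equation}
If $N$ is a $\Lambda$-module, then $\Phi N=J\otimes_\Lambda N$. Indeed, for $x,y\in J$, $a\in\Lambda$ and $n\in N$, we have $xya\otimes n=x\otimes yan=xy\otimes an$ in $J\otimes_RN$.

\begin{lemma}\label{lem:dimensions}
For every $R$-module $M$ we have
\[
\fd_\Lambda\Phi M\le\fd_RM\le\max\{\fd_\Lambda\Phi M,\,d+2\}
\]
and
\[
\pd_RM\le\max\{\pd_\Lambda\Phi M+1,\,d+3\}.
\]
\end{lemma}

\begin{proof}
The exact functor $\Phi$ takes flat $R$-modules to flat $\Lambda$-modules, which gives the first inequality.

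The exact functor $J\otimes_\Lambda-$ takes $\Lambda e_j$ to the summand $Je_j$ of $J$. By Lemma~\ref{lem:flat}, it takes flat $\Lambda$-modules to flat $R$-modules, and projective $\Lambda$-modules to $R$-modules of projective dimension at most $1$. Applying it to resolutions of $\Phi M$ and using \eqref{eqn:firm}, we obtain
\[
\fd_R\Phi M\le\fd_\Lambda\Phi M\qquad\text{and}\qquad\pd_R\Phi M\le\pd_\Lambda\Phi M+1.
\]
The module $R/J=k$ has $\fd_Rk\le1$ and $\pd_Rk\le2$. So a module annihilated by $J$ has flat dimension at most $d+1$ and projective dimension at most $d+2$ over $R$. The remaining inequalities now follow from the exact sequence
\[
0\to\Ker(\mu_M)\to\Phi M\to M\to M/JM\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ring}
Suppose that the following condition holds for left and for right $\Lambda$-modules:
\begin{itemize}
\item[$(\ast)$] injective modules have finite flat dimension, and every module $N$ of finite flat dimension satisfies $\fd N\le d+1$ and $\pd N\le d+2$.
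\end{itemize}
Then $\Gw R\le d+2$, and the Gorenstein global dimension of $R$ is at most $d+3$ on both sides. Moreover, $M\in\W(R)$ if, and only if, $\fd_\Lambda\Phi M<\infty$.
\end{proposition}

\begin{proof}
Let $E$ be an injective $R$-module, and choose a monomorphism $\iota\colon\Phi E\to E'$ into an injective $\Lambda$-module. There is an $R$-linear map $g\colon E'\to E$ with $g\iota=\mu_E$. By \eqref{eqn:firm}, the composite $\Phi(g)\Phi(\iota)$ is invertible. So $\Phi E$ is a summand of $J\otimes_\Lambda E'$. The latter has finite flat dimension over $\Lambda$, because $J\otimes_\Lambda-$ is exact and preserves flat $\Lambda$-modules. Lemma~\ref{lem:dimensions} gives $\fd_RE\le d+2$. The same holds on the right, and hence $\Gw R\le d+2$.

The description of $\W(R)$ follows from Lemmas~\ref{lem:trivial} and~\ref{lem:dimensions}. The latter also gives $\pd_RW\le d+3$ for all $W\in\W(R)$. By Theorem~\ref{theo:models}, any module $M$ fits in an exact sequence $0\to M\to W\to G\to0$ with $W\in\W(R)$ and $G$ Gorenstein projective. Thus $M$ has Gorenstein projective dimension at most $d+3$, by \cite[Theorems 2.20 and 2.24]{Holm}. Right modules are treated in the same way.
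\end{proof}

We shall verify $(\ast)$ with the following classical estimate, which goes back to Berstein \cite{Berstein}.

\begin{lemma}\label{lem:Berstein}
Let $\Lambda$ be the direct limit of a sequence of algebras $\Lambda_i$ with the same family of idempotents $e_j$. If a $\Lambda$-module $N$ satisfies $\pd_{\Lambda_i}N\le m$ for all $i$, then $\fd_\Lambda N\le m$ and $\pd_\Lambda N\le m+1$.
\end{lemma}

\begin{proof}
Canonical free resolutions commute with direct limits. So, in the derived category of $\Lambda$, the module $N$ is the homotopy colimit of the sequence of complexes $\Lambda\Lotimes_{\Lambda_i}N$. Each of them is isomorphic to a complex of projective modules in degrees $0,\dots,m$. The bound on $\fd$ follows since $\Tor$ commutes with the colimit, and the bound on $\pd$ follows from the triangle defining the homotopy colimit.
\end{proof}

\section{\textbf{Realisation of dualizable categories}}\label{sec:realisation}

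We now apply the previous section to an algebra whose modules are the dg modules over a suitable dg algebra.

\subsection*{Dg modules over semi-free algebras}

Given a dg $k$-algebra $A$ with differential $d_A$, let $A[\partial]$ be the graded algebra obtained by adjoining an element $\partial$ of degree $-1$, subject to
\[
\partial^2=0\qquad\text{and}\qquad\partial a-(-1)^{|a|}a\partial=d_A(a).
\]
Thus $A[\partial]=A\oplus A\partial=A\oplus\partial A$. Let
\[
\Lambda(A):=\bigoplus_{i,j\in\mathbb{Z}}A[\partial]_{i-j},
\]
with matrix multiplication. This is a $k$-algebra with enough idempotents. Its modules are the graded $A[\partial]$-modules, that is, the dg $A$-modules with chain maps as morphisms. The same holds on the right, with the usual signs. The dg module $A[\partial]$ is contractible, and hence so is every projective $\Lambda(A)$-module.

We call $A$ \emph{semi-free} if, as a graded algebra, it is free on a well-ordered set of homogeneous generators, and the differential of each generator lies in the subalgebra generated by the earlier ones. The next lemma is close to \cite[Section 9.4]{Positselski}. Compare also \cite{GH}, where complexes are treated as modules over a graded Gorenstein ring.

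\begin{lemma}\label{lem:dg}
Let $A$ be the direct limit of a sequence of semi-free dg $k$-algebras. The following assertions hold on both sides.
\begin{enumerate}
\item A dg $A$-module has finite flat dimension over $\Lambda(A)$ if, and only if, it is acyclic.
\item $\Lambda(A)$ satisfies condition $(\ast)$ of Proposition~\ref{prop:ring}.
\item If a right dg module $F$ is flat as a graded $A$-module, then $F\otimes_A-$ preserves acyclic dg modules. Thus it computes $F\Lotimes_A-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $A$ is semi-free, and let $N$ be an acyclic dg module. We claim that $\pd_{\Lambda(A)}N\le d+1$.

In $\Ch(k)$, a $d$-th syzygy of $N$ is exact with projective cycles, and so it is a projective object. The functor $A\otimes_k-\colon\Ch(k)\to\Mod(\Lambda(A))$ is exact and preserves projective objects. Hence $\pd(A\otimes_kN)\le d$. Let $\Omega^1_A$ be the kernel of the multiplication $A\otimes_kA\to A$. There is an exact sequence of dg modules
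\begin{equation}\label{eqn:standard}
0\to\Omega^1_A\otimes_AN\to A\otimes_kN\to N\to0.
\end{equation}
As a graded bimodule, $\Omega^1_A$ is free on the elements $\delta x=x\otimes1-1\otimes x$, where $x$ runs over the generators of $A$. The differential of $\delta x$ lies in the sub-bimodule generated by the $\delta y$ with $y<x$. So $\Omega^1_A\otimes_AN$ is a transfinite extension of shifts of $A\otimes_kN$. By Auslander's lemma it has projective dimension at most $d$, and the claim follows.

For general $A$, the claim and Lemma~\ref{lem:Berstein} show that acyclic dg modules have $\fd\le d+1$ and $\pd\le d+2$. Conversely, flat $\Lambda(A)$-modules are direct limits of contractible dg modules, so every module of finite flat dimension is acyclic. An injective $\Lambda(A)$-module is a summand of the cone of its identity map, and so it is acyclic too. This proves (1) and (2).

Finally, an acyclic dg module has a finite resolution by projective $\Lambda(A)$-modules, which are contractible. The functor $F\otimes_A-$ in (3) is exact and preserves contractibility, so (3) follows.
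\end{proof}

\subsection*{Homological epimorphisms and idempotent ideals}

If $I$ is a dg ideal of $A$, then $I[\partial]:=I\oplus I\partial=I\oplus\partial I$ is an ideal of $A[\partial]$. We denote by $J(I)$ the corresponding ideal of $\Lambda(A)$. As a one-sided module, $J(I)$ is the direct sum of all the shifts of $I[\partial]$. Note that $I[\partial]\cong A[\partial]\otimes_AI$ as a left module and $I[\partial]\cong I\otimes_AA[\partial]$ as a right module. The second isomorphism gives, for every dg module $N$, an isomorphism of dg modules
\begin{equation}\label{eqn:tensor}
J(I)\otimes_{\Lambda(A)}N\cong I\otimes_AN,
\end{equation}
which is compatible with the multiplication maps to $N$.

We use the model structure on dg $k$-algebras whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{SchwedeShipley}. Semi-free algebras are cofibrant, and every dg algebra admits a surjective quasi-isomorphism from a semi-free one.

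\begin{proposition}\label{prop:strict}
Every homological epimorphism of dg $k$-algebras is connected by quasi-isomorphisms of arrows to a quotient map $A\to A/I$ with the following properties.
\begin{enumerate}
\item $A$ is the direct limit of a sequence of semi-free dg algebras.
\item $I$ is flat as a graded left and right $A$-module.
\item The ideal $J(I)\subseteq\Lambda(A)$ is telescopic.
\end{enumerate}
\end{proposition}

\begin{proof}
By the lifting and factorisation axioms, we may assume that the given morphism is a surjection $\pi\colon A'\to B$ between semi-free algebras. Let $I'=\Ker(\pi)$. We split the proof into three parts.

(i) \emph{The complex $I'/I'^2$ is acyclic.} Since $B$ is free over $k$, the sequence \eqref{eqn:standard} for the $A'$-module $B$ is a graded free resolution of length one. By Schanuel's lemma, $I'$ is projective as a graded left $A'$-module, and likewise on the right. As $\pi$ is a homological epimorphism, we have $B\Lotimes_{A'}I'=0$. By Lemma~\ref{lem:dg}(3), this derived tensor product is $B\otimes_{A'}I'=I'/I'^2$.

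(ii) \emph{There is a quasi-isomorphism $\theta\colon A'\to A'$ with $\pi\theta=\pi$ and $\theta(I')\subseteq I'^2$.} Write $\pi$ as the composite
\[
A'\xrightarrow{\ p\ }A'/I'^2\xrightarrow{\ q\ }B.
\]
By (i), $q$ is a trivial fibration. Since $B$ is cofibrant, $q$ has a section $s$. Factor the codiagonal of $A'$ as a cofibration $(i_0,i_1)\colon A'\sqcup A'\to C$ followed by a weak equivalence $\sigma\colon C\to A'$. Both $i_0$ and $i_1$ are trivial cofibrations, because $A'$ is cofibrant.

We have $qp=\pi=qs\pi$. So we can lift $\pi\sigma$ along $q$ to a morphism $H\colon C\to A'/I'^2$ with $Hi_0=p$ and $Hi_1=s\pi$. As $p$ is a fibration, there is then a morphism $\widetilde H\colon C\to A'$ with $\widetilde Hi_0=\mathrm{id}$ and $p\widetilde H=H$. Put $\theta=\widetilde Hi_1$. The morphism $\widetilde H$ is a weak equivalence, and hence so is $\theta$. The equality $p\theta=s\pi$ gives both $\pi\theta=\pi$ and $\theta(I')\subseteq\Ker(p)=I'^2$.

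(iii) Let $A$ be the direct limit of
\[
A'\xrightarrow{\ \theta\ }A'\xrightarrow{\ \theta\ }A'\longrightarrow\cdots,
\]
and write $A_i$ and $I_i$ for the $i$-th copies of $A'$ and $I'$. The map $A_0\to A$ is a quasi-isomorphism over $B$, and the kernel of the surjection $A\to B$ is $I=\varinjlim I_i$. This gives (1). We have $I\cong\varinjlim A\otimes_{A_i}I_i$, a direct limit of projective graded modules, which gives (2) on the left. Similarly,
\[
I[\partial]\cong\varinjlim P_i,\qquad\text{where }P_i=A[\partial]\otimes_{A_i}I_i
\]
is a projective graded $A[\partial]$-module. The transition map sends $a\otimes y$ to $a\otimes\theta(y)$. This element lies in $I[\partial]P_{i+1}$, because $\theta(y)\in I_{i+1}^2$. Thus (3) holds on the left. The arguments on the right are the same.
\end{proof}

\subsection*{The stable module category}

Let $A$ and $I$ be as in Proposition~\ref{prop:strict}, and put
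\[
B=A/I,\qquad\Lambda=\Lambda(A),\qquad J=J(I),\qquad R=k\oplus J.
\]
Proposition~\ref{prop:ring} applies to $R$, by Lemma~\ref{lem:dg}(2). The functor $\Phi=J\otimes_R-$ now takes $R$-modules to dg $A$-modules.

\begin{proposition}\label{prop:equivalence}
There is a $k$-linear equivalence $\St(R)\simeq\D(A,B)$.
\end{proposition}

\begin{proof}
We first obtain an equivalence of homotopy categories, and then show that it comes from a dg functor.

(i) \emph{A map $f$ of $R$-modules is a weak equivalence if, and only if, $\Phi f$ is a quasi-isomorphism.} By Proposition~\ref{prop:ring} and Lemma~\ref{lem:dg}(1), a module $M$ lies in $\W(R)$ exactly when $\Phi M$ is acyclic. In particular $\Phi$ sends free modules to acyclic dg modules. Since $\Phi$ is exact, the claim follows from \eqref{eqn:weq}.

(ii) \emph{The functor $\Phi$ induces an equivalence from the homotopy category of $\Mod(R)$ onto $\D(A,B)$.} Let $\mathcal{N}$ be the category of dg $A$-modules $N$ for which $I\otimes_AN\to N$ is a quasi-isomorphism. By Lemma~\ref{lem:dg}(3), this condition says that $B\Lotimes_AN=0$. So $\mathcal{N}$ is closed under quasi-isomorphisms. In particular it is closed under semi-free resolutions and cylinders, and its localisation at the quasi-isomorphisms is the full subcategory $\D(A,B)$ of $\D(A)$.

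By \eqref{eqn:firm} and \eqref{eqn:tensor}, $\Phi$ takes values in $\mathcal{N}$. Let $U\colon\mathcal{N}\to\Mod(R)$ be restriction of scalars. For $N\in\mathcal{N}$, the natural map $\Phi UN\cong I\otimes_AN\to N$ is a quasi-isomorphism. So $U$ sends quasi-isomorphisms to weak equivalences, by (i). For $M\in\Mod(R)$, the natural map $\mu_M\colon U\Phi M\to M$ is a weak equivalence, by (i) and \eqref{eqn:firm}. Hence $\Phi$ and $U$ induce mutually inverse equivalences between the localisations.

(iii) For a complex $T$ of $R$-modules, $\Phi T$ is a complex of dg $A$-modules. Let $\Psi T:=\Tot(\Phi T)$ be its totalisation by direct sums. Then $\Psi$ is a $k$-linear dg functor that preserves direct sums, and so it induces a $k$-linear functor $\St(R)\to\D(A)$. We claim that for $T\in\St(R)$ the natural inclusion
\[
\Phi(Z_0T)\longrightarrow\Psi T
\]
is a quasi-isomorphism.

The complex $X=\Phi T$ is exact, and its terms $X_j$ are acyclic dg modules. It is the union of the subcomplexes
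\[
X^{(m)}=(\cdots\to X_{-m+2}\to X_{-m+1}\to Z_{-m}(X)\to0),\qquad m\ge0.
\]
The quotient of $\Tot X^{(0)}$ by $Z_0(X)=\Phi(Z_0T)$ is the union of the totalisations of the bounded complexes $X_j\to\cdots\to X_1$. It is therefore acyclic. Each $X^{(m+1)}/X^{(m)}$ is a two-term complex whose differential is an isomorphism, so its totalisation is acyclic as well. This proves the claim.

Thus $\Psi\cong\Phi\circ Z_0$ on homotopy categories. By (ii), $\Psi$ is an equivalence onto $\D(A,B)$.
\end{proof}

\begin{theorem}[the stable module categories of Gorenstein rings]\label{theo:main}
Let $k$ be a commutative ring of finite global dimension $d$. The following conditions are equivalent for a $k$-linear category $\mathcal{C}$.
\begin{itemize}
\item[(a)] $\mathcal{C}$ is dualizable.
\item[(b)] $\mathcal{C}\simeq\St(R)$ for a $k$-algebra $R$ of finite Gorenstein weak global dimension.
\item[(c)] $\mathcal{C}\simeq\St(R)$ for a $k$-algebra $R$ with $\Gw R\le d+2$ and with Gorenstein global dimension at most $d+3$ on both sides.
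\end{itemize}
\end{theorem}

\begin{proof}
The implication (c) $\Rightarrow$ (b) is clear, and (b) $\Rightarrow$ (a) is Corollary~\ref{coro:dualizable}. Assume (a). By Lemma~\ref{lem:presentation}, $\mathcal{C}\simeq\D(A,B)$ for a homological epimorphism $A\to B$. This category is invariant under quasi-isomorphisms of arrows, so we may assume that $A\to B$ is as in Proposition~\ref{prop:strict}. Then (c) follows from Propositions~\ref{prop:ring} and~\ref{prop:equivalence}.
\end{proof}

\begin{example}\label{ex:sheaves}
For a locally compact Hausdorff space $X$, the category of $\D(k)$-valued sheaves on $X$ is dualizable (see \cite{Efimov}). So it is the stable category of Gorenstein projective modules over a $k$-algebra of finite Gorenstein global dimension. For $X=\mathbb{R}$ this category has no nonzero compact object \cite{NeemanSheaves,Efimov}.
\end{example}

\section{\textbf{Comparison with the Gorenstein AC-flat model structure}}\label{sec:comparison}

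In this section $R$ is any ring with $\Gw R=n<\infty$. We describe the compact objects of $\St(R)$ and decide when they generate. Everything proved for $R$ applies to $R\op$ as well.

\subsection*{Compact objects}

For group algebras of certain hierarchically defined groups, the following description is due to Kendall \cite[Proposition 5.24]{Kendall}. The proof below does not assume compact generation.

\begin{proposition}\label{prop:compact}
Every finitely generated module in $\PGF(R)$ is compact in $\St(R)$ and is of type $\mathrm{FP}_\infty$. Conversely, if $M\in\PGF(R)$ is compact, then $M$ is a summand of $N\oplus P$ with $N\in\PGF(R)$ finitely generated and $P$ projective.
\end{proposition}

\begin{proof}
(i) The kernel in \eqref{eqn:weq} commutes with direct limits. So weak equivalences are closed under direct limits, by Lemma~\ref{lem:trivial}(3). It follows that direct limits in $\Mod(R)$ are homotopy colimits. In particular direct sums are coproducts in $\St(R)$, and finitely generated modules in $\PGF(R)$ are compact.

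It also follows that $\sHom_R(M,-)$ preserves direct limits whenever $M\in\PGF(R)$ is compact \cite[Section 1.3.4 and Proposition 1.4.4.1]{HA}. Writing such an $M$ as a direct limit of finitely presented modules, we find that its identity map factors through one of them, up to a map factoring through a projective module. Thus
\begin{equation}\label{eqn:summand}
M\oplus M'\simeq F\oplus P,\quad\text{with $F$ finitely presented and $P$ projective.}
\end{equation}

(ii) If $M$ is finitely generated, then we can take $P$ finitely generated in \eqref{eqn:summand}. So $M$ is finitely presented, and it has a finitely generated syzygy, which is again in $\PGF(R)$. By induction, $M$ is of type $\mathrm{FP}_\infty$.

(iii) For a homomorphism $h\colon X\to Y$, let $K(h)$ be the kernel of $X\oplus Q\to Y$, where $Q\to Y$ is an epimorphism from a projective module. Up to projective summands, $K(h)$ does not depend on $Q$. In the same sense it is unchanged if we add to $h$ a map that factors through a projective module, or if we replace $h$ by $h\oplus0\colon X\oplus P\to Y\oplus P$.

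Now let $M$ be compact, and let $h$ be the projection of $F\oplus P$ onto $M'$ in \eqref{eqn:summand}, viewed as an endomorphism. Let $g\colon F\to F$ be its component on $F$. Then $h-(g\oplus0)$ factors through a projective module. So $K(g)$ and $K(h)$ agree up to projective summands, and $K(h)$ agrees in the same sense with $M\oplus\Omega M$. Hence $N:=K(g)$ lies in $\PGF(R)$, and $M$ is a summand of the sum of $N$ and a projective module. Taking $Q$ finitely generated makes $N$ finitely generated, since $F$ is finitely presented.
\end{proof}

We shall pass between left and right modules with the Auslander--Bridger transpose.

\begin{lemma}\label{lem:transpose}
Let $N$ be a module of type $\mathrm{FP}_\infty$ with $\Ext^i_R(N,R)=0$ for all $i\ge1$. Then its transpose $\Tr N$ is a finitely generated module in $\PGF(R\op)$, and for every right module $X$ we have
\[
\Tor^R_1(X,N)\cong\sHom_{R\op}(\Tr N,X).
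\]
\end{lemma}

\begin{proof}
Let $P$ be a resolution of $N$ by finitely generated projective modules, and write $(-)^*=\Hom_R(-,R)$. Then $\Tr N$ is the cokernel of $P_0^*\to P_1^*$, and the sequence $0\to\Tr N\to P_2^*\to P_3^*\to\cdots$ is exact. Splicing it with a projective resolution of $\Tr N$ gives an exact complex of projective modules. This complex lies in $\St(R\op)$ by Lemma~\ref{lem:trivial}(1). Hence $\Tr N\in\PGF(R\op)$, and $\sHom(\Tr N,X)$ is the cokernel of $\Hom(P_2^*,X)\to\Hom(\Tr N,X)$. This cokernel is $H_1(X\otimes_RP)$.
\end{proof}

\subsection*{The compactly generated part}

By \cite[Theorem A.6]{BGH}, if $T\in\St_{\AC}(R)$ then $\Hom_R(T,L)$ is exact for every level module $L$. If $Z_m(T)$ is itself level, it follows that the identity of $Z_m(T)$ extends to $T_m$. Therefore
\begin{equation}\label{eqn:level}
\text{a complex in $\St_{\AC}(R)$ with level cycles is contractible.}
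\end{equation}

\begin{theorem}\label{theo:AC}
Let $\Gw R<\infty$. Then $\St_{\AC}(R)$ is the localising subcategory of $\St(R)$ generated by the compact objects of $\St(R)$. Moreover, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\St(R)$ is compactly generated.
\item[(b)] $\GF(R)=\GF_{\AC}(R)$.
\item[(c)] $\KP$ is compactly generated.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal{L}$ be the localising subcategory generated by the compact objects. It is clear from the definition that $\St_{\AC}(R)$ is a localising subcategory too.

(i) \emph{$\mathcal{L}\subseteq\St_{\AC}(R)$.} Let $E$ be an absolutely clean right module. By Proposition~\ref{prop:compact}, $\Ext^1(Y,E)=0$ for every compact $Y\in\PGF(R\op)$. Compact objects are closed under suspension, so also $\sHom(Y,E)=0$ for all such $Y$. By Lemma~\ref{lem:transpose}, it follows that $\Tor^R_1(E,N)=0$ for every finitely generated $N\in\PGF(R)$. If $T\in\St(R)$ is compact, then so are all its cycles. Thus $\Tor^R_1(E,Z_m(T))=0$ for all $m$, by Proposition~\ref{prop:compact}, and $E\otimes_RT$ is exact.

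(ii) \emph{$\St_{\AC}(R)\subseteq\mathcal{L}$.} Let $T\in\St_{\AC}(R)$. Since $\mathcal{L}$ is generated by a set of compact objects, there is a triangle $T'\to T\to T''\to T'[1]$ with $T'\in\mathcal{L}$ and $\Hom(\mathcal{L},T'')=0$. By (i), $T''\in\St_{\AC}(R)$. In view of \eqref{eqn:level}, it suffices to show that the cycles $Z_m$ of $T''$ are level.

Let $F$ be a right module of type $\mathrm{FP}_\infty$, and let $N$ be its $n$-th syzygy in a resolution by finitely generated projective modules. For $i\ge1$ we have
\[
\Ext^i_{R\op}(N,R)^+\cong\Tor^R_{n+i}(F,R^+)=0,
\]
because $R^+$ is injective. By Lemma~\ref{lem:transpose}, $\Tr N$ is a compact object of $\St(R)$. Dimension shifting gives
\[
\Tor^R_1(F,Z_m)\cong\Tor^R_1(N,Z_{m-n})\cong\sHom_R(\Tr N,Z_{m-n})=0.
\]

(iii) \emph{(a) $\Leftrightarrow$ (b).} By (i) and (ii), condition (a) means that $\St(R)=\St_{\AC}(R)$. This implies $\PGF(R)=\PGF_{\AC}(R)$, and then (b) follows from Theorem~\ref{theo:models}(2). Conversely, if (b) holds then $\Tor^R_1(E,-)$ vanishes on $\PGF(R)$ for every absolutely clean $E$. Hence $\St(R)=\St_{\AC}(R)$.

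(iv) \emph{(a) $\Leftrightarrow$ (c).} The inclusion $\St(R)\subseteq\KP$ preserves coproducts. So its left adjoint takes a set of compact generators to a set of compact generators, and (c) implies (a).

For the converse we use J{\o}rgensen's compact objects \cite{Jorgensen}. Let $P$ be a resolution of a right module $F$ by finitely generated projective modules. For $T\in\KP$, the complex $\cHom(P^*,T)$ is the product totalisation of the double complex $(P_i\otimes_RT_j)$, and so it is naturally quasi-isomorphic to $F\otimes_RT$. In particular $P^*$ is compact. Suppose that $T$ is right orthogonal to all shifts of all such $P^*$. Then $F\otimes_RT$ is exact for every $F$ of type $\mathrm{FP}_\infty$, so $T$ is exact with level cycles. If (a) holds, then $T\in\St_{\AC}(R)$, and $T$ is contractible by \eqref{eqn:level}.
\end{proof}

\subsection*{A commutative example}

Theorem~\ref{theo:main} produces many rings for which the conditions of Theorem~\ref{theo:AC} fail. We finish with one that can be checked directly.

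\begin{example}\label{ex:valuation}
Let $k$ be a field, put $t_i=t^{1/2^i}$, and let $V_i=k[t_i]_{(t_i)}$. The union $V=\bigcup_iV_i$ is a valuation ring. We have $V=k\oplus\mathfrak{m}$, where $\mathfrak{m}=\bigcup_it_iV$ is its maximal ideal. Let $\Lambda=V[\varepsilon]/(\varepsilon^2)$. The ideal $J=\mathfrak{m}\Lambda=\bigcup_it_i\Lambda$ is telescopic, since $t_i\Lambda\simeq\Lambda$ and $t_i=t_{i+1}^2$. The ring
\[
R=k\oplus J=V\oplus\mathfrak{m}\varepsilon
\]
is the trivial extension of $V$ by $\mathfrak{m}$. It is commutative and local, with maximal ideal $J$.
\begin{enumerate}
\item \emph{$R$ has Gorenstein global dimension at most $3$.} Each $\Lambda_i=V_i[\varepsilon]/(\varepsilon^2)$ is a noetherian Gorenstein ring of dimension one, and $\Lambda$ is flat over $\Lambda_i$. If a $\Lambda$-module is injective, or has finite flat dimension, then the same is true over $\Lambda_i$. So it has projective dimension at most one over $\Lambda_i$. Lemma~\ref{lem:Berstein} gives condition $(\ast)$ with $d=0$, and Proposition~\ref{prop:ring} applies.

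\item \emph{$\St(R)\neq0$.} For $V=\Lambda/(\varepsilon)$ we have $\Phi V=\mathfrak{m}$, with $\varepsilon$ acting as zero. Then $\Tor^\Lambda_i(V,\mathfrak{m})\simeq\mathfrak{m}$ for all $i$. Hence $V\notin\W(R)$.

\item \emph{$\St(R)$ has no nonzero compact object.} Let $N\in\PGF(R)$ be finitely generated. It is finitely presented by Proposition~\ref{prop:compact}. Since $\fd_Rk\le1$, we have $\Tor^R_1(k,N)=0$. As $R$ is local, $N$ is free.
\end{enumerate}
By Theorem~\ref{theo:AC}, $\St_{\AC}(R)=0$. Thus every Gorenstein AC-flat $R$-module is flat, whereas $\Omega^2V$ is Gorenstein flat and not flat. The category $\KP$ is dualizable but not compactly generated, so the conclusion of Theorem~\ref{theo:projectives} cannot be strengthened to compact generation. The category $\K(\mathcal{I}(R))$ is not compactly generated either, being triangle equivalent to $\KP$ (see \cite{WE}).
\end{example}

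\end{document}
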